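\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\AdS}{AdS}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Flat closing for five dimensional anti-de Sitter spacetimes}
\author{Claude}
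\date{Autonomous unpublished manuscript}

\begin{abstract}
We study globally hyperbolic anti-de Sitter spacetimes with a closed Cauchy hypersurface. We prove that in dimension at most five the fundamental group is word hyperbolic if and only if it contains no $\Z^2$. More precisely, if the limit set contains a crown, then it contains a periodic crown. We also give three sufficient conditions for the existence of a periodic crown which hold in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the holonomy groups of globally hyperbolic anti-de Sitter spacetimes with a closed Cauchy hypersurface. Such a group fails to be word hyperbolic exactly when its limit set bounds a flat plane of a standard kind. The flat closing problem asks whether one of these planes must then cover a torus. We solve this problem for spacetimes of dimension five, which is the first dimension not covered by the topology of surfaces and $3$-manifolds.

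We begin with the necessary definitions. Let $n\geq 2$, let $V=\R^{n,2}$, and let
\[
\AdS^{n,1}=\{v\in V:\ip vv=-1\}.
\]

\begin{definition}
A discrete subgroup $\Gamma\subset\Or(V)$ is \emph{spacelike cocompact} if it acts cocompactly on some $\Gamma$-invariant complete connected spacelike hypersurface $M\subset\AdS^{n,1}$. The \emph{limit set} $\Lambda$ is the set of null rays of $V$ which are limits of rays through points of $M$. The \emph{limit cone} $\Lc\subset V\setminus\{0\}$ is the union of these rays.
\end{definition}

The holonomy of a globally hyperbolic anti-de Sitter spacetime of dimension $n+1$ with a closed Cauchy hypersurface identifies the fundamental group with a spacelike cocompact group, see~\cite{Mes07,BM12,Bar15}. Examples include uniform lattices in $\Or(n,1)$ and in $\Or(p,1)\times\Or(n-p,1)$. Starting with $n=4$ there are word hyperbolic examples which are not isomorphic to lattices~\cite{LM19,MST23}.

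Work of Barbot--M\'erigot and Barbot describes the word hyperbolic case.

\begin{theorem}[{\cite{BM12,Bar15}, see also~\cite{DGK18,BK25}}]\label{thm:known}
For a spacelike cocompact group $\Gamma\subset\Or(n,2)$, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is acausal, that is, no two distinct rays of $\Lambda$ are orthogonal,
\item $\Gamma$ is word hyperbolic,
\item $\Gamma$ is word hyperbolic and its inclusion in $\Or(n,2)$ is projective Anosov.
\end{enumerate}
\end{theorem}

When these conditions fail, $\Lambda$ contains the following configuration, which was introduced by Barbot~\cite{Bar15}.

\begin{definition}
A \emph{framed crown} is a quadruple $(x_1,x_2;y_1,y_2)$ of vectors in $\Lc$ with
\[
\ip{x_1}{x_2}=\ip{y_1}{y_2}=-1\quad\text{and}\quad \ip{x_i}{y_j}=0\ \text{ for all } i,j.
\]
The set of four rays which they span is a \emph{crown}. A crown is \emph{periodic} if it is preserved by a subgroup of $\Gamma$ isomorphic to $\Z^2$.
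\end{definition}

A crown spans the flat spacelike plane
\[
\left\{\tfrac12\left(e^sx_1+e^{-s}x_2+e^ty_1+e^{-t}y_2\right):s,t\in\R\right\}\subset \AdS^{n,1},
\]
and the crown is periodic exactly when its stabilizer acts cocompactly on this plane. In this setting the flat closing problem therefore reads as follows.

\begin{question}\label{q:closing}
If the limit set of a spacelike cocompact group contains a crown, does it contain a periodic crown? In particular, is a spacelike cocompact group with no $\Z^2$ subgroup word hyperbolic?
\end{question}

Our main result is a positive answer for $n\leq 4$.

\begin{theorem}\label{thm:main}(see Section~\ref{sec:main})
Let $n\leq 4$ and let $\Gamma\subset\Or(n,2)$ be spacelike cocompact. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is acausal,
\item $\Lambda$ contains no crown,
\item $\Lambda$ contains no periodic crown,
\item $\Gamma$ has no subgroup isomorphic to $\Z^2$,
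\item $\Gamma$ is word hyperbolic.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\Sigma$ be a closed Cauchy hypersurface of a globally hyperbolic anti-de Sitter spacetime of dimension at most five. Then either $\pi_1(\Sigma)$ contains $\Z^2$, or $\pi_1(\Sigma)$ is word hyperbolic and the holonomy is projective Anosov.
\end{corollary}

\begin{remark}
The equivalence of (1), (2) and (5) is known in all dimensions~\cite{Bar15,BK25}, and $(5)\Rightarrow(4)\Rightarrow(3)$ is immediate. The new content is $(3)\Rightarrow(2)$. The implication $(4)\Rightarrow(5)$ follows from the classification of surfaces when $n=2$ and from geometrization when $n=3$. We know of no earlier result of this kind for $n=4$. Our proof does not use geometrization.
\end{remark}

\begin{remark}
In nonpositive curvature, flat closing was proved by Bangert--Schroeder for real analytic manifolds~\cite{BS91}, by Schroeder for flats of codimension one~\cite{Sch90}, and by Kapovich--Kleiner for three dimensional Poincar\'e duality groups~\cite{KK07}. Azuelos--Hagen recently proved a version for hierarchically hyperbolic groups~\cite{AH26}. In contrast, Martelli~\cite{Mar25} constructed a compact locally CAT(0) space of dimension four whose fundamental group is not word hyperbolic and contains no $\Z^2$.

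In convex projective geometry there are closing theorems of Benoist in dimension three~\cite{Ben06}, of Bobb in codimension one~\cite{Bob21}, and of Islam--Zimmer when the boundary faces have dimension at most one~\cite{IZ21}. These do not apply here. When $n=4$ the flats have codimension two and need not be isolated, and $\Gamma$ need not act cocompactly on the convex hull of $\Lambda$.
\end{remark}

\subsection{Higher dimensions}
We do not settle Question~\ref{q:closing} for $n\geq5$. However, part of the argument works in all dimensions and restricts the shape of a counterexample.

\begin{definition}
An \emph{axis} is a pair $y=(y_1,y_2)$ of vectors in $\Lc$ with $\ip{y_1}{y_2}=-1$. We write $\Lambda\cap y^\perp$ for the set of rays of $\Lambda$ orthogonal to both $y_1$ and $y_2$. The \emph{rank} of $y$ is the dimension of the span of these rays. An element $\gamma\in\Gamma$ \emph{translates} $y$ if $\gamma y_1=e^ty_1$ and $\gamma y_2=e^{-t}y_2$ for some $t\neq0$.
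\end{definition}

The rank is at most $n$, and it is at least two exactly when the axis belongs to a framed crown. By an \emph{arc} we mean the image of a regular $C^1$ curve of null rays.

\begin{theorem}\label{thm:all}(see Section~\ref{sec:all})
Let $n\geq2$ and let $\Gamma\subset\Or(n,2)$ be spacelike cocompact. Each of the following conditions implies that $\Lambda$ contains a periodic crown:
\begin{enumerate}
\item $\Lambda\cap y^\perp$ contains an arc for some axis $y$,
\item some element of $\Gamma$ translates an axis of rank at least two,
\item the largest rank of an axis is $2$ or $n$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
Suppose that $n=4$ and that there are crowns but no periodic ones. By Theorem~\ref{thm:all} the largest rank is three. An axis of rank three, together with the rays orthogonal to it, spans a hyperplane of $V$. We flow along such axes and pass to a minimal set. The nonpositivity of the form on $\Lc$ shows that nearby flow lines in the minimal set are linearly ordered, as the leaves of a geodesic lamination of a surface are. We then prove that, locally, the rays orthogonal to the axis do not jump across the gaps of this order. So these rays sweep out a continuum in $\Lambda$. Blowing up the continuum gives an arc orthogonal to an axis, and Theorem~\ref{thm:all} gives a contradiction.

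The rescaling arguments follow the method of Benoist~\cite{Ben06}. The idea of translating two nearby flats to the place where they separate, and thereby producing a branching in the boundary, is used for projective triangles in~\cite{IZ21}. We use it in Sections~\ref{sec:all} and~\ref{sec:main}.

\section{Preliminaries}

From now on $\Gamma\subset\Or(V)$ is spacelike cocompact, and $M$, $\Lambda$, $\Lc$ are as above. Replacing $\Gamma$ by a subgroup of index at most two, we assume that $\Gamma\subset\SO(V)$.

\subsection{The limit cone}

\begin{observation}\label{obs:cone}\
\begin{enumerate}
\item If $x,x'\in\Lc$ and $m\in M$, then $\ip x{x'}\leq0$ and $\ip mx<0$.
\item $M$ meets every negative definite plane of $V$.
\item If $v\neq0$ is null and $\ip vx\leq0$ for all $x\in\Lc$, then $v\in\Lc$.
\end{enumerate}
\end{observation}

\begin{proof}
This is standard, see~\cite{BM12,BK25}. A negative definite plane $P$ identifies $\AdS^{n,1}$ conformally with the product of an open hemisphere of $S^n$ and a circle, and identifies the space of null rays with $S^{n-1}\times S^1$. The circle over the center of the hemisphere lies in $P$. In these coordinates $M$ is the graph of a map to $S^1$ whose derivative has norm less than one, and $\Lambda$ is the graph of its $1$-Lipschitz extension to $S^{n-1}$. This gives (1) and (2). For (3), pair $v$ with the ray of $\Lambda$ lying over the same point of $S^{n-1}$.
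\end{proof}

\subsection{Lorentzian subspaces}
A subspace $U\subset V$ is \emph{Lorentzian} if it has signature $(k,1)$ with $k\geq1$. For example, $y^\perp$ is Lorentzian for every axis $y$. By Observation~\ref{obs:cone}, the set $\Lc\cap U$ lies in one half of the light cone of $U$. So $\Lambda\cap U$ is a closed subset of the sphere at infinity of a hyperbolic space $\Hb(U)\subset U$, and distinct rays in $\Lambda\cap U$ are not orthogonal.

\begin{observation}\label{obs:isom}
Suppose that $\gamma\in\Gamma$ preserves a Lorentzian subspace $U$ and that $\Lambda\cap U$ has at least two points.
\begin{enumerate}
\item If $\gamma|_U$ is loxodromic, then $\gamma$ translates an axis contained in $U$.
\item Either some positive power of $\gamma$ fixes a ray of $\Lambda\cap U$, or $\Lambda\cap U$ contains an arc.
\end{enumerate}
\end{observation}

\begin{proof}
If $\gamma|_U$ is loxodromic or parabolic, then its fixed points at infinity lie in every closed invariant set with at least two points. If $\gamma|_U$ is elliptic, then the identity component of the closure of $\langle\gamma|_U\rangle$ is a torus. This torus preserves $\Lambda\cap U$ and contains a positive power of $\gamma|_U$. It either fixes $\Lambda\cap U$ pointwise or moves one of its points along an arc.
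\end{proof}

We will use two further facts about isometries of hyperbolic space. First, an isometry with sufficiently large trace is loxodromic. Second, a group of isometries with no loxodromic element either fixes an interior point or preserves every horosphere centered at some boundary point.

\subsection{Compactness}
The symmetric space of $\Or(V)$ is the space of negative definite planes, and $\Or(V)$ acts properly on it. To a framed crown $z=(x_1,x_2;y_1,y_2)$ we associate the negative definite plane
\[
P(z)=\Span\{x_1+x_2,\ y_1+y_2\}.
\]

\begin{lemma}\label{lem:compact}
Let $(z_k)$ be a sequence of tuples of vectors in $\Lc$, all of the same length, whose Gram matrices converge. Suppose that, for four of the entries, the limiting Gram matrix is that of a framed crown. Then there are $\gamma_k\in\Gamma$ such that $(\gamma_kz_k)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
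Call the four entries $x_1,x_2,y_1,y_2$. For $k$ large the vectors $x_1+x_2$ and $y_1+y_2$ span a negative definite plane, which contains a point $m_k\in M$. The coefficients of $m_k$ in this basis are bounded. Hence $\ip{m_k}{v}$ is bounded as $v$ ranges over the entries of $z_k$. Choose $\gamma_k$ so that $\gamma_km_k$ lies in a fixed compact set $K\subset M$. By Observation~\ref{obs:cone} and the compactness of $\Lambda$, there is $C$ with $\|v\|\leq C|\ip mv|$ for all $m\in K$ and $v\in\Lc$. So $\gamma_kz_k$ is bounded.
\end{proof}

\subsection{Blowing up the limit set}
Let $y$ be an axis and let $\rho_k\to0$ be positive numbers. We call $w\in y^\perp$ a \emph{blow-up vector} if there are vectors
\[
\lambda_ky_1+\mu_ky_2+v_k\in\Lc\quad\text{with}\quad v_k\in y^\perp,\quad \lambda_k\to1,\quad v_k/\rho_k\to w.
\]
For $w\in y^\perp$, let $\varphi_y(w)=y_1+\frac12\ip wwy_2+w$.

\begin{lemma}\label{lem:blowup}
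If $y$ has rank at least two, then there is $h\in\Or(V)$ such that $h\Lc$ contains $y_1$, $y_2$, the set $\Lc\cap y^\perp$, and $\varphi_y(w)$ for every blow-up vector $w$.
\end{lemma}

\begin{proof}
Let $h_k\in\Or(V)$ multiply $y_1$ by $\rho_k$, divide $y_2$ by $\rho_k$, and fix $y^\perp$. Complete $y$ to a framed crown $z$. Each $h_k^{-1}z$ is a framed crown, so by Lemma~\ref{lem:compact} we can assume that $\gamma_kh_k^{-1}z$ converges for some $\gamma_k\in\Gamma$. Then $\gamma_kh_k^{-1}P(z)$ converges. So, after passing to a subsequence, $\gamma_kh_k^{-1}$ converges to an element which we call $h^{-1}$.

It follows that every nonzero limit of vectors $h_k\ell_k$, with $\ell_k\in\Lc$, belongs to $h\Lc$. This applies to $y_1$, $y_2$ and $\Lc\cap y^\perp$. For a blow-up vector $w$ we have $2\lambda_k\mu_k=\ip{v_k}{v_k}$, and hence
\[
\rho_k^{-1}h_k(\lambda_ky_1+\mu_ky_2+v_k)=\lambda_ky_1+\frac{\ip{v_k}{v_k}}{2\lambda_k\rho_k^2}\,y_2+\frac{v_k}{\rho_k}\longrightarrow\varphi_y(w).\qedhere
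\]
\end{proof}

Any configuration of vectors found in $h\Lc$ has an isometric copy in $\Lc$. We will use this without further comment.

\subsection{Invariant measures}

\begin{theorem}[Ratner~\cite{Rat91}, Mozes~\cite{Moz95}]\label{thm:ratner}
Let $\Gamma\subset\Or(V)$ be discrete, and let $H\subset\Or(V)$ be a closed subgroup isomorphic to $\SO_0(2,1)$ or to $\SO_0(2,1)\times\SO_0(2,1)$. Every non-empty compact $H$-invariant subset of $\Gamma\backslash\Or(V)$ contains a closed orbit $\Gamma gL$ with a finite $L$-invariant measure, where $L$ is a closed connected subgroup containing $H$.
\end{theorem}

Indeed, a connected Borel subgroup of $H$ is amenable, so it preserves a probability measure on the compact set. This subgroup is epimorphic in $H$, so the measure is $H$-invariant by~\cite{Moz95}. Its ergodic components are homogeneous by~\cite{Rat91}. Neither result requires $\Gamma$ to be a lattice.

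\section{Periodic axes and round circles}\label{sec:axes}

Here we establish the first two parts of Theorem~\ref{thm:all}. The first lemma adapts the usual proof that centralizers in a CAT(0) group act cocompactly on minimal displacement sets, see~\cite[Chapter II.6]{BH99}.

\begin{lemma}\label{lem:fixed}
Suppose that $\gamma\in\Gamma$ translates an axis $y$ of rank at least two and fixes a ray of $\Lambda\cap y^\perp$. Then $\Lambda$ contains a periodic crown.
\end{lemma}

\begin{proof}
Let $\ell=\gamma|_{y^\perp}$ and let $x_1$ span the fixed ray. Complete it to a framed crown $(x_1,x_2;y_1,y_2)$. If $\ell$ is loxodromic, we take $x_2$ in its other fixed ray. Let
\[
P_s=P(e^sx_1,e^{-s}x_2;y_1,y_2).
\]
The planes $\Span\{p,e^uy_1+e^{-u}y_2\}$, with $p\in\Hb(y^\perp)$ and $u\in\R$, form a totally geodesic copy of $\Hb(y^\perp)\times\R$ in the symmetric space. The element $\gamma$ acts on it by $\ell$ and a nonzero translation. The path $(P_s)_{s\geq0}$ is a geodesic ray in the first factor which ends at a fixed point of $\ell$. So the distance from $P_s$ to $\gamma P_s$ is bounded for $s\geq0$.

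By Lemma~\ref{lem:compact} there are $s_k\to\infty$ and $g_k\in\Gamma$ such that $g_kP_{s_k}$ is bounded. Then the elements $g_k\gamma g_k^{-1}$ are bounded. Since $\Gamma$ is discrete, we can assume that they are all equal. So $\eta_k=g_k^{-1}g_1$ lies in the centralizer $Z$ of $\gamma$ in $\Gamma$, and
\begin{equation}\label{eq:ray}
\sup_k\ \operatorname{dist}(\eta_kP_{s_1},P_{s_k})<\infty.
\end{equation}

\medskip
\noindent\fbox{Case 1:} $\ell$ is not loxodromic.
\medskip

All eigenvalues of $\ell$ have modulus one, so $Z$ preserves the rays of $y_1$ and $y_2$. Thus $Z$ acts on $\Hb(y^\perp)$. By~\eqref{eq:ray}, an orbit of this action contains an unbounded sequence which stays near a geodesic ray. Such a sequence cannot lie in a horosphere, so some $\eta\in Z$ is loxodromic on $y^\perp$. By Observation~\ref{obs:isom}, it translates an axis $x'$ in $y^\perp$. Since $\ell$ commutes with $\eta|_{y^\perp}$ and is not loxodromic, it fixes both vectors of $x'$. So $\gamma$ and $\eta$ generate a copy of $\Z^2$ preserving the crown formed by $x'$ and $y$.

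\medskip
\noindent\fbox{Case 2:} $\ell$ is loxodromic.
\medskip

The space $E=\Span\{x_1,x_2,y_1,y_2\}$ is the sum of the eigenspaces of $\gamma$ whose eigenvalues have modulus different from one. So $Z$ preserves $E$. By Observation~\ref{obs:cone}, each vector of $\Lc\cap E$ has nonnegative coordinates in the given basis. Hence $Z$ permutes the four rays of the crown. A finite index subgroup of $Z$ containing $\gamma$ fixes each of them, and acts properly by translations on the flat consisting of the planes
\[
P(e^sx_1,e^{-s}x_2;e^uy_1,e^{-u}y_2),\qquad s,u\in\R.
\]
The translation $\gamma$ has a nonzero $u$-component. Together with~\eqref{eq:ray}, this shows that the group of translations has rank two. So the crown is periodic.
\end{proof}

\begin{proposition}\label{prop:arc}
If $\Lambda\cap y^\perp$ contains an arc for some axis $y$, then $\Lambda$ contains a periodic crown.
\end{proposition}

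\begin{proof}
Suppose that there is no periodic crown. Call a Lorentzian subspace $U$ \emph{full} if $\Lc$ contains one half of its light cone. The span of an axis is full.

\medskip
\noindent\fbox{Claim 1:} Suppose that $U'$ is full and that $\Lambda\cap U'^\perp$ contains an arc. Then there are orthogonal full subspaces of dimensions $3$ and $\dim U'$.
\medskip

Let $x=(x_1,x_2)$ be an axis formed by two points of the arc. Near $x_1$, parametrize the arc as $x_1+\mu(t)x_2+v(t)$ with $v(t)\in x^\perp$ and $v(0)=0$. Then $w=v'(0)$ is nonzero and orthogonal to $U'$, and all its multiples are blow-up vectors for $x$. By Lemma~\ref{lem:blowup}, both $\Span\{x_1,x_2,w\}$ and $U'$ are full for some $h\Lc$. This proves the claim.

\medskip
\noindent\fbox{Claim 2:} Suppose that there are orthogonal full subspaces of dimensions $3$ and $d$, where $d\in\{2,3\}$. Then we can choose such subspaces $U,U'$, a Lorentzian subspace $U_1$ with $U\subset U_1\subset U'^\perp$, and $\gamma\in\Gamma$ preserving $U_1$, so that $\gamma|_{U_1}$ is loxodromic. If $d=3$, we can also arrange that $\gamma|_{U_1^\perp}$ is loxodromic.
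\medskip

Start with any such pair $U,U'$. Let $H=\SO_0(U)$ if $d=2$, and let $H=\SO_0(U)\times\SO_0(U')$ if $d=3$. The set
\[
\Omega=\{g\in\Or(V): g(\Lc\cap U)\cup g(\Lc\cap U')\subset\Lc\}
\]
is closed, left $\Gamma$-invariant and right $H$-invariant. By Lemma~\ref{lem:compact}, the quotient $\Gamma\backslash\Omega$ is compact. Let $\Gamma gL$ be the orbit given by Theorem~\ref{thm:ratner}. Replacing $U,U',H,L$ by their images under $g$, we can assume that $g=1$. Then $L\subset\Omega$.

As an $\SO_0(U)$-module,
\[
\mathfrak{so}(V)=\mathfrak{so}(U)\oplus(U\otimes U^\perp)\oplus\mathfrak{so}(U^\perp).
\]
The module $U$ is absolutely irreducible and the last summand is trivial. Since the Lie algebra $\mathfrak l$ of $L$ contains $\mathfrak{so}(U)$, we obtain
\[
\mathfrak l=\mathfrak{so}(U)\oplus(U\otimes W_1)\oplus\mathfrak l_0,
\]
where $W_1\subset U^\perp$ is a subspace and $\mathfrak l_0\subset\mathfrak{so}(U^\perp)$ preserves $W_1$. Hence $L$ preserves $U_1=U\oplus W_1$.

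Let $A\in\mathfrak l$, $x\in\Lc\cap U$ and $x'\in\Lc\cap U'$. The function $t\mapsto\ip{e^{tA}x}{x'}$ is nonpositive and vanishes at $t=0$. So $\ip{Ax}{x'}=0$. It follows that $W_1\perp U'$. Therefore $U_1$ and $U_1^\perp$ are Lorentzian.

Take a one-parameter subgroup $(b_t)$ of $H$ which is loxodromic on $U$, and also on $U'$ if $d=3$. By Poincar\'e recurrence on $(\Gamma\cap L)\backslash L$, there is $\gamma\in\Gamma\cap L$ which is conjugate in $L$ to $cb_t$, with $c\in L$ as close to the identity and $t$ as large as we like. Then $\gamma$ has large trace on $U_1$, and also on $U_1^\perp$ if $d=3$. This proves the claim.

\medskip

In the situation of Claim 2, Observation~\ref{obs:isom} shows that $\gamma$ translates an axis $x$ in $U_1$. The set $\Lambda\cap x^\perp$ contains $\Lambda\cap U_1^\perp$, which has at least two points. By Lemma~\ref{lem:fixed}, no positive power of $\gamma$ fixes a ray of $\Lambda\cap U_1^\perp$. So by Observation~\ref{obs:isom}, the case $d=3$ is impossible, and in the case $d=2$ the set $\Lambda\cap U_1^\perp\subset\Lambda\cap U^\perp$ contains an arc.

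Now the hypothesis and Claim 1 put us in the case $d=2$. Thus some full three dimensional subspace is orthogonal to an arc in $\Lambda$. A second application of Claim 1 puts us in the case $d=3$, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:axis}
If an element of $\Gamma$ translates an axis of rank at least two, then $\Lambda$ contains a periodic crown.
\end{corollary}

\begin{proof}
Apply Observation~\ref{obs:isom} to the orthogonal complement of the axis, and then use Lemma~\ref{lem:fixed} or Proposition~\ref{prop:arc}.
\end{proof}

\section{Frames of maximal rank}\label{sec:frames}

Throughout this section we assume that $\Lambda$ contains a crown but no periodic crown. Let $r\geq2$ be the largest rank of an axis.

\subsection{The flow}
Choose an axis $y$ of rank $r$ and linearly independent vectors $x_1,\dots,x_r\in\Lc\cap y^\perp$ with $\ip{x_1}{x_2}=-1$. If $r=3$, scale them so that $\ip{x_i}{x_j}=-1$ for all $i\neq j$. A \emph{frame} is a tuple
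\[
z=(x_1,\dots,x_r;y_1,y_2)
\]
of vectors in $\Lc$ with the same Gram matrix as the chosen one. Let $\Zc$ be the space of frames. Each frame gives an orthogonal decomposition
\[
V=U(z)\oplus\Span\{y_1,y_2\}\oplus W(z),\qquad U(z)=\Span\{x_1,\dots,x_r\}.
\]
Here $U(z)$ is Lorentzian, and $W(z)$ is positive definite of dimension $n-r$. Since $r$ is maximal,
\begin{equation}\label{eq:max}
\Lc\cap y^\perp\subset U(z).
\end{equation}

The group $\Gamma$ acts properly on $\Zc$, with compact quotient by Lemma~\ref{lem:compact}. This action commutes with the flow
\[
za_t=(x_1,\dots,x_r;e^ty_1,e^{-t}y_2).
\]
Fix a minimal set of the flow on $\Gamma\backslash\Zc$, and let $\Vc\subset\Zc$ be its preimage. If $z\in\Vc$, then every frame in $\Vc$ is a limit of frames $\gamma_kza_{t_k}$ with $\gamma_k\in\Gamma$ and $t_k\to+\infty$.

\subsection{Relative position}
Given frames $z$ and $z'=(x_1',\dots,x_r';y_1',y_2')$, write
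\begin{align*}
x_i'&=x_i^U+p_iy_1+q_iy_2+\beta_i,\\
y_1'&=u_1+\lambda_1y_1+\mu_1y_2+\alpha_1,\\
y_2'&=u_2+\mu_2y_1+\lambda_2y_2+\alpha_2,
\end{align*}
where $x_i^U,u_j\in U(z)$ and $\beta_i,\alpha_j\in W(z)$. We write $\alpha_j(z,z')$, and so on, when the pair needs to be specified. For $c\in\R^r$ put $\beta_c=\sum c_i\beta_i$, and put $\beta=\sum\beta_i$.

Let $|\cdot|$ be the Euclidean norm for which the entries of $z$ are orthonormal and orthogonal to $W(z)$, and which agrees with the given form on $W(z)$. Let $D(z,z')$ be the largest norm of an entry of $z'-z$. We say that $z'$ is \emph{close} to $z$ if $D(z,z')<\delta$, where $\delta>0$ depends only on $\Vc$ and will be decreased finitely many times. The function $D$ is $\Gamma$-invariant. For nearby frames in a compact set, it is comparable to the distance in a fixed norm. The letter $C$ denotes constants which depend only on $\Vc$.

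The next inequality is the basic tool in the rest of the paper.

\begin{lemma}\label{lem:key}
If $z'$ is close to $z$ and $c\in[1/2,2]^r$, then $p_i,q_i\geq0$ for all $i$, and
\[
|u_1|+\max_iq_i\leq C\ip{\beta_c}{\alpha_1},\qquad |u_2|+\max_ip_i\leq C\ip{\beta_c}{\alpha_2}.
\]
\end{lemma}

\begin{proof}
Since the form is nonpositive on $\Lc$, we have $p_i,q_i,\mu_j\geq0$ and $\ip{x_i}{u_j}=\ip{x_i}{y_j'}\leq0$. Expanding the identity $\ip{\sum c_ix_i'}{y_1'}=0$ gives
\[
\ip{\beta_c}{\alpha_1}=-\Big\langle\sum c_ix_i^U,u_1\Big\rangle+\lambda_1\sum c_iq_i+\mu_1\sum c_ip_i.
\]
For $\delta$ small we have $\lambda_1\geq1/2$, and all coordinates of $\sum c_ix_i^U$ in the basis $(x_i)$ are at least $1/4$. So the first term on the right is at least $\frac14\sum_i|\ip{x_i}{u_1}|$. This sum is a norm in $u_1$, because $U(z)$ is nondegenerate. The first inequality follows, and the second is symmetric.
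\end{proof}

When both frames are moved by $a_t$, the vectors $x_i^U,\beta_i$ and the numbers $\lambda_j$ do not change. The quantities $u_1,\alpha_1,q_i$ are multiplied by $e^t$, and $u_2,\alpha_2,p_i$ by $e^{-t}$. The numbers $\mu_1$ and $\mu_2$ are multiplied by $e^{2t}$ and $e^{-2t}$. We collect the invariant quantities in
\[
\xi(z,z')=\max_{i,j}\big\{|x_i^U-x_i|,\ |\beta_i|,\ |\lambda_j-1|\big\}.
\]

\begin{lemma}\label{lem:flow}
Suppose that $z'$ is close to $z$.
\begin{enumerate}
\item If $\alpha_1=\alpha_2=0$, then $y_j'$ is a multiple of $y_j$ for $j=1,2$, and $U(z')=U(z)$.
\item If $E(t):=\xi(z,z')+e^t|\alpha_1|+e^{-t}|\alpha_2|\leq1$, then $D(za_t,z'a_t)\leq CE(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y_j'$ is null, $2\lambda_j\mu_j=\ip{u_j}{u_j}+|\alpha_j|^2$. With Lemma~\ref{lem:key} this gives
\[
|u_1|,\,q_i\leq C|\alpha_1|,\qquad |u_2|,\,p_i\leq C|\alpha_2|,\qquad \mu_j\leq C|\alpha_j|^2.
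\]
Part (1) follows from these bounds and~\eqref{eq:max}. Part (2) follows from these bounds and the scaling rules above.
\end{proof}

\begin{lemma}\label{lem:return}
There is $t_0$ such that, if $z\in\Vc$, $\gamma\in\Gamma$, $t\geq t_0$, and $z'=\gamma za_t$ is close to $z$, then $U(z')\neq U(z)$.
\end{lemma}

\begin{proof}
Otherwise $\gamma$ preserves the Lorentzian subspace $U(z)^\perp$. On this subspace $\gamma$ is the product of a boost of length $t$ along $y$ and an isometry which moves $y_1$ and $y_2$ only slightly. The latter isometry lies in a fixed compact set, so the trace of $\gamma$ on $U(z)^\perp$ is at least $e^t/2-C$. For $t$ large, $\gamma$ is therefore loxodromic on $U(z)^\perp$. By Observation~\ref{obs:isom}, it translates an axis in $U(z)^\perp$. That axis has rank at least $r$, which contradicts Corollary~\ref{cor:axis}.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

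Parts (1) and (2) are Proposition~\ref{prop:arc} and Corollary~\ref{cor:axis}. Part (3) is contained in the following statement.

\begin{proposition}\label{prop:rank}
If $\Lambda$ contains a crown but no periodic crown, then the largest rank $r$ of an axis satisfies $3\leq r\leq n-1$.
\end{proposition}

\begin{proof}
Fix $z\in\Vc$, and choose frames $z_k=\gamma_kza_{t_k}$ converging to $z$ with $t_k\to+\infty$. By Lemmas~\ref{lem:flow} and~\ref{lem:return}, the vectors $\alpha_1(z,z_k)$ and $\alpha_2(z,z_k)$ are not both zero when $k$ is large. In particular $W(z)\neq0$, and so $r\leq n-1$.

After passing to a subsequence, and exchanging the two indices if necessary, we can assume that $\rho_k=|\alpha_1(z,z_k)|>0$. We can also assume that $\alpha_1(z,z_k)/\rho_k$ converges to a unit vector $w\in W(z)$. By Lemma~\ref{lem:key},
\[
|u_1(z,z_k)|\leq C|\beta(z,z_k)|\,\rho_k=o(\rho_k).
\]
So $w$ is a blow-up vector for $y$. By Lemma~\ref{lem:blowup}, some $h\Lc$ contains $x_1$, $x_2$, $y_1$, $y_2$ and $\varphi_y(w)$. The last three vectors are linearly independent and orthogonal to $x_1$ and $x_2$. Hence $r\geq3$.
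\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The implication $(1)\Rightarrow(5)$ is part of Theorem~\ref{thm:known}, and $(5)\Rightarrow(4)\Rightarrow(3)$ is clear. It remains to prove $(2)\Rightarrow(1)$ and $(3)\Rightarrow(2)$.

\subsection{(2) $\Rightarrow$ (1)}
This is due to Barbot~\cite{Bar15}, and we include a short proof. Suppose that two distinct rays of $\Lambda$ are orthogonal, and let $E$ be their span. By Observation~\ref{obs:cone}, the set
\[
K=\{v\in E:\ip v\ell\leq0\text{ for all }\ell\in\Lc\}
\]
is a closed sector which contains no line, and $K\setminus\{0\}\subset\Lc$. Let $x,y$ span its two boundary rays.

Fix $\epsilon>0$. Since $y-\epsilon x\notin K$, there is $w\in\Lc$ with $\ip wy>\epsilon\ip wx$. After scaling, $\ip wx=-1$ and $|\ip wy|<\epsilon$. In the same way there is $w'\in\Lc$ with $\ip{w'}y=-1$ and $|\ip{w'}x|<\epsilon$. For $t$ large, the Gram matrix of $(tx,w/t;ty,w'/t)$ is entrywise within $\epsilon$ of that of a framed crown. Letting $\epsilon\to0$ and applying Lemma~\ref{lem:compact}, we obtain a crown in $\Lambda$.

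\subsection{(3) $\Rightarrow$ (2)}
Suppose, for a contradiction, that $\Lambda$ contains a crown but no periodic crown. By Proposition~\ref{prop:rank} we have $n=4$ and $r=3$. We use the notation of Section~\ref{sec:frames}.

The space $W(z)$ is now a line. Let $N(z)$ be the unit vector in $W(z)$ which completes $z$ to a positively oriented basis of $V$. It is $\Gamma$-equivariant and constant along the flow. Using $N(z)$ we regard $\alpha_j$, $\beta_i$ and $\beta$ as real numbers. Put
\[
X(z)=(x_1,x_2,x_3)\qquad\text{and}\qquad s(z,z')=\alpha_1+\alpha_2+\beta.
\]

The argument has three steps. Lemmas~\ref{lem:rigid}--\ref{lem:track} construct an order on nearby flow lines and control it along the flow. Lemma~\ref{lem:gap} shows that $X$ does not jump across gaps of this order. Finally we blow up the resulting continuum.

\begin{lemma}\label{lem:rigid}
If $z,z'\in\Vc$ are close and $U(z')=U(z)$, then $X(z')=X(z)$.
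\end{lemma}

\begin{proof}
Let $Q(z)=\{c\in\R^3:\sum c_ix_i\in\Lc\}$. This set does not change under $\Gamma$ or under the flow. Since $\Lc\cup\{0\}$ is closed, $Q(z)\subset Q(z')$ whenever $z'$ lies in the orbit closure of $z$. By minimality, $Q(z)=Q$ is independent of $z\in\Vc$.

Consider the closed group of linear maps of $\R^3$ which preserve $Q$ and the Gram matrix of $X(z)$. A nontrivial one-parameter subgroup of $\SO_0(2,1)$ fixes at most two points of the circle. So, if this group were not discrete, it would move one of the three rays $x_i$ along an arc in $\Lambda\cap y^\perp$. This is impossible by Proposition~\ref{prop:arc}.

If $U(z')=U(z)$, then the map $x_i\mapsto x_i'$ defines an element of this discrete group which is near the identity. For $\delta$ small it is the identity.
\end{proof}

\begin{lemma}\label{lem:sign}
Suppose that $z,z'\in\Vc$ are close.
\begin{enumerate}
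\item For $c\in[3/4,5/4]^3$, the number $\beta_c$ has the same sign as $\beta$, and $|\beta_c|\geq\frac14\sum|\beta_i|$.
\item $\beta=0$ if and only if $X(z')=X(z)$.
\item The numbers $\alpha_1,\alpha_2,\beta$ are all nonnegative or all nonpositive.
\item $s(z,z')=0$ if and only if $z'=za_t$ for some small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha_1=\alpha_2=0$, then $U(z')=U(z)$ by Lemma~\ref{lem:flow}, and all the $\beta_i$ vanish. Otherwise, Lemma~\ref{lem:key} shows that the linear function $c\mapsto\beta_c$ does not change sign on $[1/2,2]^3$. This gives (1).

If $\beta=0$, then all the $\beta_i$ vanish by (1), and all the $p_i,q_i$ vanish by Lemma~\ref{lem:key}. So $U(z')=U(z)$, and (2) follows from Lemma~\ref{lem:rigid}.

By Lemma~\ref{lem:key} we have $\alpha_j\beta\geq0$. So for (3) it suffices to exclude $\alpha_1\alpha_2<0$. This is an open condition, so we can assume that $z'=\gamma za_t$ with $t\geq t_0$. The condition forces $\beta=0$. Then (2) contradicts Lemma~\ref{lem:return}.

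Finally, (4) follows from (2), (3) and Lemma~\ref{lem:flow}.
\end{proof}

For close frames $z,z'\in\Vc$, we write $z<z'$ if $s(z,z')>0$. By Lemma~\ref{lem:sign}(3) and the scaling rules, $z<z'$ implies $za_t<z'a_t$ for every $t$ such that these two frames are close.

To see that this relation is locally an order, fix $z_0\in\Vc$ and let $p_0$ be the sum of its five entries. For $z$ near $z_0$, define $\sigma(z)\in\R$ by
\[
p_0+\sigma(z)N(z_0)\in N(z)^\perp.
\]
The function $\sigma$ is continuous, it is constant along flow lines, and $\sigma(z_0)=0$.

\begin{lemma}\label{lem:order}
If $z,z'\in\Vc$ are close to $z_0$, then $\sigma(z')-\sigma(z)$ has the same sign as $s(z,z')$, and
\[
C^{-1}|s(z,z')|\leq|\sigma(z')-\sigma(z)|\leq C|s(z,z')|.
\]
\end{lemma}

\begin{proof}
The vector $v=p_0+\sigma(z')N(z_0)$ lies in $N(z')^\perp$, and the entries of $z'$ form a basis of this hyperplane. Since $v$ is near the sum of these entries, we can write $v=\sum c_ix_i'+\sum d_jy_j'$ with all coefficients in $[3/4,5/4]$. Pairing with $N(z)$ gives
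\[
\big(\sigma(z')-\sigma(z)\big)\ip{N(z_0)}{N(z)}=\beta_c+d_1\alpha_1+d_2\alpha_2,
\]
where the right side refers to the pair $(z,z')$. Now $\ip{N(z_0)}{N(z)}$ is near $1$, so the lemma follows from parts (1) and (3) of Lemma~\ref{lem:sign}.
\end{proof}

The next lemma says that a flow line which lies between two others stays near them for as long as they stay near each other.

\begin{lemma}\label{lem:track}
There are $\delta_1>0$ and $K\geq1$ with the following property. If $z<z''<z'$ are frames in $\Vc$ with $D(z,z'),D(z,z'')\leq\delta_1$, then
\[
0\leq\alpha_j(z,z'')\leq K\alpha_j(z,z')\qquad\text{for }j=1,2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}, applied with $z_0=z$, there are $\delta_2>0$ and $C_2\geq1$ such that
\[
s(z,z'')\leq C_2\,s(z,z')
\]
whenever $z<z''<z'$ and $D(z,z'),D(z,z'')\leq\delta_2$. By Lemma~\ref{lem:flow} there is $\delta_3>0$ such that $D(za_t,\hat za_t)\leq\delta_2$ whenever $t\geq0$, $D(z,\hat z)\leq\delta_3$, and $e^t|\alpha_1(z,\hat z)|\leq\delta_3$. Set $K=2C_2$ and choose $\delta_1<\delta_3/(8C_2)$.

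Suppose that $\alpha_1(z,z'')>K\alpha_1(z,z')$. Choose $t\geq0$ with $e^t\alpha_1(z,z'')=\delta_3$. The frames $z''a_t$ and $z'a_t$ are within $\delta_2$ of $za_t$, and the three frames are in the same order as before. Hence
\[
\delta_3\leq s(za_t,z''a_t)\leq C_2\,s(za_t,z'a_t)\leq C_2\left(\frac{\delta_3}{K}+4\delta_1\right)<\delta_3,
\]
which is absurd. For $j=2$, use negative times.
\end{proof}

Now fix $z_0\in\Vc$ and a small $\epsilon>0$, and consider the compact transversal
\[
T=\{z\in\Vc: D(z_0,z)\leq\epsilon\ \text{ and }\ \lambda_1(z_0,z)=\lambda_2(z_0,z)\}.
\]
Every frame of $\Vc$ sufficiently near $z_0$ can be moved into $T$ by flowing for a short time. By Lemmas~\ref{lem:sign}(4) and~\ref{lem:order}, the function $\sigma$ is an order preserving homeomorphism from $T$ onto a compact subset of $\R$. Call $z<z'$ in $T$ \emph{adjacent} if no element of $T$ lies strictly between them.

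\begin{lemma}\label{lem:gap}
If $z<z'$ are adjacent and sufficiently near $z_0$, then $X(z)=X(z')$.
\end{lemma}

\begin{proof}
If not, there are adjacent pairs $z_k<z_k'$, with both terms converging to $z_0$, such that $\beta(z_k,z_k')\neq0$. These numbers tend to zero, so we can assume that they are pairwise distinct. By Lemma~\ref{lem:flow}(1), the numbers $\alpha_1(z_k,z_k')$ and $\alpha_2(z_k,z_k')$ are not both zero.

We first move each pair to the place where it separates. Fix $\delta_4>0$ much smaller than $\delta_1$. For $k$ large, flow in the direction which expands the larger of $\alpha_1$ and $\alpha_2$. This gives $t_k$ with
\[
\max_j\alpha_j(z_ka_{t_k},z_k'a_{t_k})=\delta_4.
\]
By Lemma~\ref{lem:flow}(2), these two frames are within $\delta_1/2$ of each other. After passing to a subsequence, there are $\gamma_k\in\Gamma$ such that
\[
w_k=\gamma_kz_ka_{t_k}\to w\qquad\text{and}\qquad w_k'=\gamma_kz_k'a_{t_k}\to w'.
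\]
Then $w<w'$, because $s(w,w')\geq\delta_4$. Also $\xi(w,w')=0$, because $\xi(w_k,w_k')=\xi(z_k,z_k')\to0$.

\medskip
\noindent\fbox{Claim:} For infinitely many $m$ there is $w_m''\in\Vc$ with $w_m<w_m''<w_m'$, and each limit point of these frames is $w$ or $w'$.
\medskip

Let $\sigma_w$ be the function of Lemma~\ref{lem:order} based at $w$. The intervals $J_k=[\sigma_w(w_k),\sigma_w(w_k')]$ converge to an interval of positive length. If $J_k=J_{k+1}$, then by Lemma~\ref{lem:sign}(4) the two pairs lie on the same two flow lines. This would give $\beta(z_k,z_k')=\beta(z_{k+1},z_{k+1}')$, contrary to our choice. So for $k$ large, an endpoint of one of $J_k,J_{k+1}$ lies in the interior of the other. This proves the claim.

\medskip

The claim and $\xi(w,w')=0$ imply that $\xi(w_m,w_m'')\to0$. Now flow back, and let $z_m''=\gamma_m^{-1}w_m''a_{-t_m}$. By Lemma~\ref{lem:track} and the scaling rules,
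\[
0\leq\alpha_j(z_m,z_m'')\leq K\alpha_j(z_m,z_m')\longrightarrow0.
\]
So Lemma~\ref{lem:flow}(2), applied to the pair $(w_m,w_m'')$, gives $D(z_m,z_m'')\to0$. Hence $z_m''\to z_0$ and $z_m<z_m''<z_m'$. Flowing $z_m''$ for a short time puts it in $T$ without changing $\sigma$. This contradicts the adjacency of $z_m$ and $z_m'$.
\end{proof}

For $\kappa>0$ let $I_\kappa=\{z\in T:|\sigma(z)|\leq\kappa\}$. These compact sets shrink to $z_0$ as $\kappa\to0$.

\begin{lemma}\label{lem:connected}
For all small $\kappa$, the set $X(I_\kappa)\subset V^3$ is connected, and $\beta(z_0,z)\neq0$ for some $z\in I_\kappa$.
\end{lemma}

\begin{proof}
Regard $X$ as a continuous function on the compact set $\sigma(I_\kappa)\subset\R$. By Lemma~\ref{lem:gap}, it takes the same value at the two ends of each bounded complementary interval. Extending it by a constant on each of these intervals gives a continuous function on an interval, with the same image. So the image is connected.

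By minimality, $I_\kappa$ contains frames $\gamma z_0a_t$ with $t\geq t_0$. For such a frame $\beta\neq0$, by Lemmas~\ref{lem:return} and~\ref{lem:sign}(2).
\end{proof}

We can now finish the proof. Write $z_0=(x_1,x_2,x_3;y_1,y_2)$, and read the indices of the $x_i$ modulo $3$. The plane
\[
\Pi_i=\{x_i,x_{i+1},y_1,y_2\}^\perp
\]
is positive definite and contains $N(z_0)$. For $z\in T$, the $i$-th entry of $z$ has the form
\[
\lambda x_i+\mu x_{i+1}+e_i(z)+p_iy_1+q_iy_2\qquad\text{with }e_i(z)\in\Pi_i,
\]
and $\beta_i(z_0,z)=\ip{e_i(z)}{N(z_0)}$. Let
\[
\rho(\kappa)=\max\left\{\ip{e_i(z)}{e_i(z)}^{1/2}: i\in\{1,2,3\},\ z\in I_\kappa\right\}.
\]
Then $\rho(\kappa)>0$ by Lemma~\ref{lem:connected}, and $\rho(\kappa)\to0$ as $\kappa\to0$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:tangent}
p_i+q_i\leq C|\beta|\,(|\alpha_1|+|\alpha_2|)=o(\rho(\kappa))
\end{equation}
uniformly over $z\in I_\kappa$.

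Choose $\kappa_k\to0$ such that the maximum defining $\rho_k=\rho(\kappa_k)$ is attained at the same index $i$ for all $k$. The sets $\rho_k^{-1}e_i(I_{\kappa_k})$ are compact, connected and uniformly bounded. After passing to a subsequence, they converge in the Hausdorff metric to a connected set $S\subset\Pi_i$ which contains $0$ and a unit vector. By~\eqref{eq:tangent}, every point of $S$ is a blow-up vector for the axis $x=(x_i,x_{i+1})$.

By Lemma~\ref{lem:blowup}, some $h\Lc$ contains $y_1$, $y_2$ and $\varphi_x(S)$. The set $\varphi_x(S)$ is orthogonal to $y_1$ and $y_2$, and it determines a connected set of rays with more than one point. Since every axis has rank at most three, these rays lie in the circle of null rays of a three dimensional Lorentzian subspace. So they contain an arc of this circle. By Proposition~\ref{prop:arc}, $\Lambda$ contains a periodic crown. This contradiction proves $(3)\Rightarrow(2)$ and completes the proof of Theorem~\ref{thm:main}. \qed

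\begin{remark}
The hypothesis $n\leq4$ enters in two ways. It makes $W(z)$ a line, which gives the order. It also forces a connected set of rays orthogonal to an axis to lie in a circle. We do not know how to replace either step when $n\geq5$.
\end{remark}

\end{document}
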